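# Algebraic K-theory is foam cobordism, and one foam suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Gepner, Im, Khovanov and Kitchloo that $K_n$ of an exact category is the cobordism group of $n$-foams in $\mathbb R^{n+1}$ with flat connection. We then show that a single foam and a single cobordism, depending only on $n$, present $K_n$ of every exact category. For rings the foam can be taken to be a manifold. Hence the representations of one finitely presented group realize all of $K_n(R)$, for every ring $R$. For abelian categories, by contrast, the deepest singularities are unavoidable. We also identify two of the proposed variants of foam cobordism.

## 1. Introduction

An $n$-foam in $\mathbb R^{n+1}$ is a compact polyhedron that looks locally like the walls of the cell decomposition dual to a triangulation. Its nonsingular pieces are *facets*, three facets meet along a *seam*, and its deepest singular points are *vertices*.

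Gepner, Im, Khovanov and Kitchloo [GIKK] equip oriented foams with *flat connections* in an exact category $\mathcal C$. These consist of local systems on the facets and compatible short exact sequences along the seams. Let $\mathrm{Cob}^1_n(\mathcal C)$ be the group of such foams modulo cobordisms in $\mathbb R^{n+1}\times[0,1]$. For a ring $R$, the group $\mathrm{Cob}^1_n(R)$ is defined using finitely generated projective modules and direct sum decompositions. The main conjecture of [GIKK] is that these groups are Quillen's K-groups.

**Previous results.**

- [GIKK] proves the conjecture for $n=0$, and for $n=1$ in the case of rings. Im and Khovanov [IK] treat 1-foams with real weights.
- Peng [P] describes group-completion K-theory by decorated bordisms, using a generalized cobordism hypothesis. His result is conditional on realization hypotheses stated there, and it does not cover non-split exact categories.
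- Nenashev [N] showed that every element of $K_1(\mathcal C)$ comes from a double short exact sequence, that is, from a theta-shaped foam. Grayson [Gr] gave an algebraic presentation of $K_n(\mathcal C)$, shortened by Kasprowski and Winges [KW].
- Hausmann and Vogel [HV] represent elements of $K_n(R)$, for $n\ge5$, by flat bundles on homology spheres. The sphere depends on the element.

**New results.** All categories are small.

**Theorem A.** For every $n\ge0$, every exact category $\mathcal C$ and every ring $R$, there are natural isomorphisms
$$\kappa:\mathrm{Cob}^1_n(\mathcal C)\xrightarrow{\ \cong\ }K_n(\mathcal C),\qquad \kappa:\mathrm{Cob}^1_n(R)\xrightarrow{\ \cong\ }K_n(R).$$

More generally, foams in any closed manifold are classified by maps to Quillen's space $BQ\mathcal C$. Foams with bounded singularities are classified by skeleta, as predicted in [GIKK, Conjecture 2.3]; see Corollary 3.6.

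**Theorem B (which singularities are needed).** Let $n\geq1$.

1. For a ring, or any split exact category, every element of $K_n$ is represented by a flat bundle on a connected closed hypersurface in $\mathbb R^{n+1}$. Two hypersurfaces with the same class are joined by a cobordism whose only singularities are seams.
2. There are an abelian category $\mathcal C$ and an element of $K_n(\mathcal C)$ all of whose representing foams have vertices.

**Theorem C (one foam suffices).** Let $n\ge1$.

1. There are a foam $\Theta_n\subset\mathbb R^{n+1}$ and a cobordism $W_n$ from $\Theta_n$ to itself with the following property. For every exact category $\mathcal C$, every element of $K_n(\mathcal C)$ is the class of a flat connection on $\Theta_n$. Two connections have the same class if and only if they are the two ends of a connection on $W_n$.
2. For rings, the same holds with $\Theta_n$ a connected closed hypersurface and $W_n$ singular only along seams. In particular, there is a finitely presented group $\Gamma_n$ with a natural surjection
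$$\operatorname{Hom}(\Gamma_n,GL(R))\longrightarrow K_n(R)\qquad\text{for every ring }R.$$

Theorem C is an existence statement. Proposition 6.1 gives explicit manifolds: for instance, *any one* closed oriented hyperbolic 3-manifold carries all of $K_3$ of every ring.

The authors of [GIKK] also ask what happens when the embedding or the orientation is dropped.

**Theorem D (variants).**

1. The cobordism group $\mathrm{Cob}_n(\mathcal C)$ of abstract oriented foams, with thin facets ordered along seams, is the reduced oriented PL bordism group $\widetilde\Omega_{n+1}(BQ\mathcal C)$.
2. The cobordism group $\mathrm{UCob}^1_n(R)$ of unoriented foams in $\mathbb R^{n+1}$ is $\pi_{n+1}(B\wedge_{C_2}EC_{2+})$. Here $B$ is the bar construction on projective modules, and $C_2$ reverses the order of summands. If $K_0(R)$ is infinite cyclic on $[R]$, then $\mathrm{UCob}^1_1(R)\cong K_1(R)/2$.

**Method and scope.** A Pontryagin–Thom argument is suggested in [GIKK]. Such arguments are classical for singular subsets with specified tubular neighbourhoods [BRS, Ch. VII], [GS]. Section 3 gives a direct proof that uses only the local models. Theorem C combines Theorems A and B with the fact that K-theory commutes with infinite products.

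We do not treat the higher category in the first sentence of [GIKK, Conjecture 2.3], whose definition is deferred there to later work. Nor do we compute the groups of abstract foams with *unordered* thin facets considered in [GIKK, §5.2].

## 2. Foams

Manifolds are PL, spaces are compactly generated, and $[k]=\{0<\dots<k\}$.

### Local structure

For a nonempty finite set $S$, put $V_S=\mathbb R^S/\mathbb R(1,\dots,1)$ and
$$A_s=\{t\in V_S: t_s=\max t\},\qquad A_T=\bigcap_{s\in T}A_s,\qquad H_S=\bigcup_{|T|=2}A_T .$$
For nonempty $T$, the set $A_T$ is an orthant with coordinates $\max t-t_s$, $s\notin T$. The germ of $H_{[k]}$ at $0$ is the standard foam of [GIKK, Definition 2.2].

A *foam* in an $m$-manifold $M$ is a closed subpolyhedron $F$ such that the germ of $(M,F)$ at each point $x$ is PL homeomorphic to the germ of $\mathbb R^{m-k}\times(V_{[k]},H_{[k]})$ at $0$, for some $k$. We call $k$ the *type* of $x$. Points off the foam have type $0$, facet points type $1$, seam points type $2$, and vertices type $m$. If $M$ has boundary, foams and their decorations are required to be products in a collar.

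The *chambers* at $x$ are the germs of the closures of the $k+1$ local components of $M\setminus F$. They form a set $C_x$, and $C_y\subset C_x$ for $y$ near $x$.

**Lemma 2.1 (recognition).** Let an $m$-manifold without boundary be covered by finitely many closed subpolyhedra $A_i$. Suppose each nonempty intersection $A_T$ is a manifold of dimension $m+1-|T|$ with boundary $\bigcup_{j\notin T}A_{T\cup j}$. Then $\bigcup_{|T|=2}A_T$ is a foam, and its chambers at $x$ are the germs of the $A_i$ containing $x$.

*Proof.* Let $S=\{i:x\in A_i\}$. For nonempty $T\subset S$, let $L_T$ be the link of $x$ in $A_T$, in a common triangulation. Then $L_S$ is a possibly empty sphere of dimension $m-|S|$. For $T\ne S$, the link $L_T$ is a ball of dimension $m-|T|$ with boundary $\bigcup_{T'\supsetneq T}L_{T'}$. The interiors of the $L_T$ are disjoint.

The same statements hold in the model $\mathbb R^{m+1-|S|}\times V_S$. Choose a PL homeomorphism between the two spheres $L_S$. Extend it over the balls by downward induction on $|T|$, and take the cone. ∎

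**Lemma 2.2 (merging).** For a surjection $q:S\to S'$, the sets $\bigcup_{q(s)=s'}A_s$, for $s'\in S'$, are the chambers of a foam in $V_S$.

*Proof.* Record the maximum of $t$ on each fibre of $q$, and its restriction to each fibre modulo constants. This gives a PL homeomorphism $V_S\cong V_{S'}\times\prod_{s'}V_{q^{-1}(s')}$. It carries the given sets to the preimages of the chambers of $V_{S'}$. ∎

### Decorations

A *label system* is a contravariant functor $X$, from nonempty finite sets and injections to Hausdorff spaces, such that $\operatorname{Aut}(S)$ acts freely on $X(S)$. Its realization is
$$|X|=\coprod_S X(S)\times\Delta^S\Big/(\iota^*a,t)\sim(a,\iota_*t).$$
Realization preserves objectwise weak equivalences, by induction over skeleta and freeness of the actions. We call $X$ *reduced* if it takes singletons to a point. That point is the base point of $|X|$.

A foam $F\subset M$ has its own label system
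$$\widehat F(S)=\{(x,\iota):x\in M,\ \iota:S\hookrightarrow C_x\}.$$
It is topologized over each chart as the disjoint union of the sets $A_{\iota(S)}$. Thus
$$|\widehat F|=\{(x,u):x\in M,\ u\in\Delta^{C_x}\}.$$
Let $\pi:|\widehat F|\to M$ be the projection.

An *$X$-decoration* is a natural map $\xi:\widehat F\to X$. Equivalently, it is a choice of points $\xi(x)\in X(C_x)$ such that, in each chart, $x\mapsto\xi(x)|_T$ is continuous on each $A_T$. We call $(F,\xi)$ an *$X$-foam*.

A semisimplicial space $Y$ gives the label system
$$X(S)=\coprod_{\text{total orders on }S}Y_{|S|-1},$$
and $|X|$ is the usual realization $\|Y\|$. A *$Y$-foam* is therefore *ordered*, meaning that the sets $C_x$ carry compatible total orders. Its points of type $k$ have labels in $Y_k$, compatibly with the face maps.

## 3. A Pontryagin–Thom theorem for foams

Let $(M,\infty)$ be a closed pointed manifold. We consider foams missing $\infty$, up to cobordisms in $M\times[0,1]$ missing $\infty\times[0,1]$.

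**Theorem 3.1.** Let $X$ be a reduced label system. For every foam, $\pi$ is a homotopy equivalence. The rule $\kappa(F,\xi)=|\xi|\circ\pi^{-1}$ is a bijection from cobordism classes of $X$-foams to $[M,|X|]_*$. For $M=S^{n+1}$, it takes side-by-side union to the group operation of $\pi_{n+1}|X|$.

We will define what it means for a foam to be subordinate to a map. We then show that every foam is subordinate to some map after a homotopy of its decoration, and that every map has a subordinate foam.

### Subordinate foams

Each $z\in|X|$ has a representative $(a_z,t_z)\in X(I_z)\times\Delta^{I_z}$ with all coordinates of $t_z$ positive. By freeness, it is unique up to a unique bijection of index sets.

A *local index* on an open set $N\subset|X|$ is a choice of elements $c(z)\in I_z$, for $z\in N$, whose pullback to each $X(S)\times\Delta^S$ is a locally constant $S$-valued function.

**Lemma 3.2.**

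(a) Each element of $I_z$ is the value of a local index defined near $z$.

(b) Two local indices agree on an open and closed subset of their common domain.

(c) Let $(c_s)_{s\in S}$ be pointwise distinct local indices on $N$, defining injections $c(z):S\to I_z$. Then the maps
$$z\mapsto c(z)^*a_z,\qquad (z,u,\lambda)\mapsto[a_z,(1-\lambda)c(z)_*u+\lambda t_z]$$
are continuous on $N$ and on $N\times\Delta^S\times[0,1]$ respectively.

*Proof.* (a) Choose $0<\epsilon<\min t_z$. Choose an open neighbourhood $O$ of $a_z$ disjoint from its nontrivial translates under $\operatorname{Aut}(I_z)$. Let $N$ consist of the points $w$ that admit an injection $\iota:I_z\to I_w$ such that

- $\iota^*a_w\in O$;
- $t_w>\epsilon$ on the image of $\iota$, and $t_w<\epsilon$ off it.

Such an $\iota$ is unique. The preimage of $N$ in $X(S)\times\Delta^S$ is a disjoint union of open sets indexed by injections $I_z\to S$. So $N$ is open, and $w\mapsto\iota(i)$ is a local index for each $i\in I_z$.

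Parts (b) and (c) are clear after pullback to each $X(S')\times\Delta^{S'}$. This suffices because quotient maps remain quotient maps over open subsets and after taking products with compact Hausdorff spaces. ∎

An $X$-foam $(F,\xi)$ is *subordinate* to $f:M\to|X|$ if there are injections $j_x:C_x\to I_{f(x)}$ satisfying two conditions:

1. For each $x$ and each chamber $A\in C_x$, there is a local index $c$ with $j_y(A)=c(f(y))$ for all $y\in A$ near $x$.
2. $\xi(x)=j_x^*a_{f(x)}$ for all $x$.

By Lemma 3.2, any injections satisfying (1) define a decoration by (2). If $X$ is reduced, a subordinate foam misses the preimage of the base point, since there $I_{f(x)}$ has one element.

**Lemma 3.3.** If $(F,\xi)$ is subordinate to $f$, then $|\xi|\simeq f\pi$.

*Proof.* Use the homotopy
$$(x,u,\lambda)\mapsto[a_{f(x)},(1-\lambda)j_{x*}u+\lambda t_{f(x)}].$$
It is continuous by Lemma 3.2(c). It is stationary where $I_{f(x)}$ has one element. ∎

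**Lemma 3.4.** Let $F$ be a foam in a compact manifold $M$. Then $\pi$ has a homotopy inverse $\phi$ such that every decoration $\xi$ is homotopic, through decorations, to one subordinate to $|\xi|\phi$.

*Proof.* Triangulate $M$ so that every simplex lies in a chart and the type is constant on open simplices. The chamber set is then constant on the interior of a simplex $\sigma$; call it $C_\sigma$. We have $C_\sigma\subset C_x$ for all $x\in\sigma$. Let $\hat\sigma$ and $b_\sigma$ be the barycentres of $\sigma$ and $\Delta^{C_\sigma}$.

Let $x=\sum\lambda_i\hat\sigma_i$ lie in the simplex $\sigma_0<\dots<\sigma_p$ of the barycentric subdivision. Define probability vectors $\nu$ and $\mu$ by
$$\nu_0+\dots+\nu_i=\min\bigl(1,\,2(\lambda_0+\dots+\lambda_i)\bigr),\qquad\mu_i=2\lambda_i-\nu_i.$$
Put
$$\rho(x)=\sum\nu_i\hat\sigma_i,\qquad u(x)=\sum\mu_ib_{\sigma_i},\qquad\phi(x)=(\rho(x),u(x)).$$
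These formulas are compatible with passing to faces. The simplex is covered by the closed sets
$$Z_l=\{\lambda_0+\dots+\lambda_{l-1}\le\tfrac12\le\lambda_0+\dots+\lambda_l\}.$$
On $Z_l$ we have $\nu_i=0$ for $i>l$ and $\mu_i=0$ for $i<l$. So $\phi$ maps $Z_l$ continuously into $\sigma_l\times\Delta^{C_{\sigma_l}}$. Hence $\phi:M\to|\widehat F|$ is well defined and continuous.

The straight-line homotopy from the identity to $\rho=\pi\phi$ preserves every simplex of the original triangulation. It therefore lifts to a homotopy of natural maps $\widehat F\to\widehat F$, from the identity to $\hat\rho(x,\iota)=(\rho(x),\iota)$.

We claim that the $\widehat F$-decoration $\hat\rho$ is subordinate to $\phi$. If $\lambda_p>0$, then $\mu_p>0$, so $C_x=C_{\sigma_p}$ lies in the support of $u(x)$. Let $j_x$ be this inclusion. Condition (2) is immediate.

Near $x$, a chamber $A$ is a finite union of sets $Z_l$ containing $x$, belonging to chains with $A\in C_{\sigma_p}$. On each of them, $\phi$ lifts continuously to $\widehat F(C_{\sigma_l})\times\Delta^{C_{\sigma_l}}$, and $j(A)$ is a constant element of $C_{\sigma_l}$. So near $x$ it agrees with the local index through $j_x(A)$. This proves (1).

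Lemma 3.3 now gives $\phi\pi\simeq|\hat\rho|\simeq\mathrm{id}$. Finally, $\xi$ is homotopic to $\xi\hat\rho$. This decoration is subordinate to $|\xi|\phi$, because $|\xi|$ preserves index sets and pulls local indices back to local indices. ∎

**Lemma 3.5 (extension).** Let $W$ be a compact manifold, $f:W\to|X|$ a map, and $F\subset\partial W$ an $X$-foam subordinate to $f|_{\partial W}$. Attach a collar to form $W'=W\cup(\partial W\times[0,1])$, and extend $f$ constantly along the collar lines. Then $W'$ contains an $X$-foam subordinate to $f$ that equals $F\times(0,1]$ in $\partial W\times(0,1]$.

*Proof.* Let $m=\dim W$. Choose a triangulation with the following properties:

- the type of $F$ is constant on open simplices of $\partial W$;
- vertex stars in $\partial W$ lie in charts of $F$;
- $f$ maps the star of each vertex $v$ into the domain of a local index $c_v$.

We recall some facts about dual cells [H]. For a simplex $\sigma$ of a triangulated manifold $P$, the dual cell $D(\sigma,P)$ is a ball of dimension $\dim P-\dim\sigma$, with boundary
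$$D(\sigma,\partial P)\cup\bigcup_{\tau>\sigma}D(\tau,P).$$
Dual cells of vertices intersect in the dual cell of the simplex they span, and have empty intersection if they span none. For a subcomplex $P\subset W$, we have $D(\sigma,W)\cap P=D(\sigma,P)$.

Cover $W'$ locally by the cells $D(v,W)$ and the sets $A\times[0,1]$, where $A$ runs over the chambers of $F$. The nonempty intersections are as follows, with $|\sigma|$ the number of vertices of $\sigma$.

| Intersection | Dimension |
|---|---|
| $D(\sigma,W)$ | $m+1-\lvert\sigma\rvert$ |
| $A_T\times[0,1]$ | $m+1-\lvert T\rvert$ |
| $D(\sigma,A_T)$ | $m+1-\lvert\sigma\rvert-\lvert T\rvert$ |

By the boundary formula, in the interior of $W'$ the boundary of each intersection is the union of the further intersections. Lemma 2.1 gives a foam $G_0$ with these chambers.

Label $D(v,W)$ by $c_v\circ f$. Label $A\times[0,1]$ by the local index given by subordination of $F$. At each point $x$ we obtain a map $q_x$ from the chambers of $G_0$ to $I_{f(x)}$. Let $G$ be the set of points where $q_x$ is not constant.

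By Lemma 3.2(b), two labels agree near $x$ if they agree at $x$, and differ near $x$ otherwise. So near $x$, the set $G$ is obtained by merging the chambers of $G_0$ along $q_x$. By Lemma 2.2 it is a foam, whose chamber set at $x$ is the image of $q_x$. The inclusions of these images in $I_{f(x)}$ satisfy (1). Nothing is merged in $\partial W\times(0,1]$. ∎

**Proof of Theorem 3.1.** Take $\infty$ to be a vertex in Lemma 3.4. Then $\phi$ is a based homotopy inverse of $\pi$.

*Invariance.* Given a cobordism, apply Lemma 3.4 with $M\times\{0,1\}$ and $\infty\times[0,1]$ as subcomplexes. Then $|\xi|\phi$ is a based homotopy between representatives of the classes of the two ends.

*Surjectivity.* A based map $f$ has a subordinate foam, by Lemma 3.5 with $W=M$. Its class is $[f]$, by Lemma 3.3.

*Injectivity.* Suppose two foams have the same class. A homotopy of decorations gives a cobordism. So by Lemma 3.4, we may assume the foams are subordinate to based homotopic maps. Apply Lemma 3.5 to the homotopy, with $W=M\times[0,1]$.

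*Additivity.* Represent two classes by maps that are constant outside disjoint balls. Subordinate foams lie in those balls, and their union is subordinate to the sum. ∎

Apply the theorem to $Y$ with $Y_k$ replaced by $\emptyset$ for $k>r$. This gives the following.

**Corollary 3.6.** Let $Y$ be a semisimplicial space with $Y_0=*$, and let $\|Y\|_r$ be its $r$-skeleton. Then $\pi_{n+1}\|Y\|_r$ is the cobordism group of $Y$-foams in $\mathbb R^{n+1}$ in which foams and cobordisms have only points of type at most $r$.

For the nerve of a topological monoid, $\|Y\|_r$ is the fat skeleton $\widetilde B_r$ of [GIKK, §2].

Their thin skeleton is also covered. Suppose the unit is isolated, as it is there. Take $Y_k$ to be the space of $k$-tuples with at most $r$ entries different from the unit. Then $\|Y\|$ is equivalent to the thin $r$-skeleton. By Theorem 3.1, it classifies foams whose type is at most $r$ when unit labels between consecutive chambers are not counted. This gives the cobordism descriptions of homotopy groups in [GIKK, Conjecture 2.3].

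## 4. Flat connections and the proof of Theorem A

Let $\mathcal G$ be a contravariant functor from nonempty finite sets and injections to groupoids. Assume that it is trivial on singletons and that $\operatorname{Aut}(S)$ acts freely on the objects of $\mathcal G(S)$. Then $B\mathcal G$ is a reduced label system. A semisimplicial groupoid that is trivial in degree $0$ gives such a functor, as in Section 2.

A *flat $\mathcal G$-connection* on $F$ is a natural family of functors $\Pi\widehat F(S)\to\mathcal G(S)$, where $\Pi$ is the fundamental groupoid.

Join each point of a classifying space to the last vertex of the simplex carrying it. This defines a natural retraction $\Pi B\mathcal G\to\mathcal G$. So a $B\mathcal G$-decoration induces a flat connection.

**Lemma 4.1.** This construction is a bijection on cobordism classes.

*Proof.* Given a connection, triangulate as in Lemma 3.4 and restrict the connection to the face poset of each $\widehat F(S)$. Taking classifying spaces gives a decoration. Parallel transport to barycentres identifies its induced connection with the original one. Isomorphic connections are cobordant: glue two product connections by the isomorphism. This proves surjectivity.

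For injectivity, we show that $\kappa$ can be recovered from the connection. Write $Z^s$ for the realization of the singular complex of a space $Z$. A connection gives a zigzag
$$M\xleftarrow{\simeq}|\widehat F|\xleftarrow{\simeq}|\widehat F^s|\longrightarrow|B\Pi\widehat F|\longrightarrow|B\mathcal G|.$$
By naturality, its based homotopy class is a cobordism invariant.

Consider the counit $(B\mathcal G)^s\to B\mathcal G$ and the composite $(B\mathcal G)^s\to B\Pi B\mathcal G\to B\mathcal G$. Both are left inverse to the natural weak equivalence $B\mathcal G\to(B\mathcal G)^s$. So their realizations agree in the pointed homotopy category. Hence, for a connection induced by $\xi$, the zigzag represents $\kappa(F,\xi)$. ∎

For an exact category $\mathcal C$, let $\mathcal S_k\mathcal C$ be Waldhausen's groupoid. Its objects are families $(E_{ij})_{0\le i<j\le k}$ with short exact sequences
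$$E_{ij}\rightarrowtail E_{il}\twoheadrightarrow E_{jl}\qquad(i<j<l).$$
For $i<j<l<m$, three conditions are imposed:

- $E_{ij}\to E_{il}\to E_{im}$ is the given monomorphism;
- $E_{im}\to E_{jm}\to E_{lm}$ is the given epimorphism;
- the two maps $E_{il}\to E_{jm}$, through $E_{jl}$ and through $E_{im}$, agree.

For an additive category $\mathcal A$, define $\mathcal S^\oplus_k\mathcal A$ in the same way, using associative direct sum decompositions $E_{ij}\to E_{il}\leftarrow E_{jl}$.

**Comparison with [GIKK].** Orienting the facets of a foam in Euclidean space is the same as coorienting them. This directs every pair of chambers at each point. The orientation rule of [GIKK] along seams says exactly that there are no directed 3-cycles. So their oriented embedded foams are our ordered foams. At a seam, the thick facet separates the first and last chambers.

A flat $\mathcal S_\bullet\mathcal C$-connection consists of local systems on facets and short exact sequences of local systems along seams, satisfying the three conditions above at points of type $3$. This is the definition in [GIKK, §4.2], applied in every dimension. Their $R$-decorations are the $\mathcal S^\oplus_\bullet$-connections for projective modules.

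**Proof of Theorem A.** By [Wa, §§1.4, 1.9], there is a natural equivalence $\|B\mathcal S_\bullet\mathcal C\|\simeq BQ\mathcal C$. Theorem 3.1 and Lemma 4.1 give
$$\mathrm{Cob}^1_n(\mathcal C)\cong\pi_{n+1}BQ\mathcal C=K_n(\mathcal C).$$

For an additive category $\mathcal A$, choose a model with strictly associative and unital direct sum. Let $\mathcal M$ be the classifying space of its groupoid of isomorphisms, a topological monoid. Summing consecutive entries gives a levelwise equivalence from the nerve $\mathcal M^\bullet$ to $B\mathcal S^\oplus_\bullet\mathcal A$. So the cobordism group is $\pi_{n+1}\|\mathcal M^\bullet\|$. By Quillen's comparison theorem [We, IV.7.1], this is $K_n$ of the split exact category $\mathcal A$. ∎

## 5. Removing singularities: proof of Theorem B

### Additive categories

Keep $\mathcal A$ and $\mathcal M$ as above. Put $B=\|\mathcal M^\bullet\|$, with skeleta $B_r$. In particular $B_1=\Sigma(\mathcal M_+)$.

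**Proposition 5.1.** For $n\ge1$, the map $\pi_{n+1}B_1\to\pi_{n+1}B$ is surjective, and its kernel maps to zero in $\pi_{n+1}B_2$.

For a topological group, this is a familiar property of the Milnor–Ganea filtration. The extra work is needed because $\mathcal M$ is not grouplike.

*Proof.* Both assertions pass to filtered unions. So assume $\mathcal A$ is generated under sums by finitely many objects, and let $P$ be their sum. Let $\mathcal M_\infty$ be the telescope of $P\oplus-$ on $\mathcal M$, with its right $\mathcal M$-action. Put
$$\Psi=\|\mathcal M_\infty\times\mathcal M^\bullet\|\longrightarrow B,$$
with skeleta $\Psi_r$.

The space $\Psi$ is a telescope of copies of $\|\mathcal M\times\mathcal M^\bullet\|$. In each copy, the extra degeneracy $(m_0,\dots,m_k)\mapsto(0,m_0,\dots,m_k)$ contracts the $r$-skeleton inside the $(r+1)$-skeleton. Therefore
$$\text{every map from a finite complex to }\Psi_r\text{ is nullhomotopic in }\Psi_{r+1}.\tag{$*$}$$
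In particular, $\Psi$ is contractible.

Factor $\Psi\to B$ as an equivalence followed by a fibration $\Phi\to B$, with fibre $K\simeq\Omega B$. The preimage $\Phi_r$ of $B_r$ is the homotopy fibre of $B_r\to B$.

Every object of $\mathcal A$ acts invertibly on $H_*(\mathcal M_\infty)=H_*(\mathcal M)[P^{-1}]$. By the group completion theorem [MS], the map $\mathcal M_\infty\to K$ is therefore a homology isomorphism.

*Claim: $\Psi_1\to\Phi_1$ is a weak equivalence.* Cover $B_1$ by a conical neighbourhood $U$ of the base point and by $U'=\mathcal M\times(0,1)$. Over $U$, our map is equivalent to $\mathcal M_\infty\to K$. Over $U'$ and $U\cap U'$, it is a map of fibrations that is equivalent to this same map on fibres. So it is a homology isomorphism over all three sets.

In particular, the induced covers of $\Psi_1$ and $\Phi_1$ have the same graph $\Lambda$ of components. This graph is connected by $(*)$. Since $U'$ deforms into $U$, van Kampen's theorem shows that the kernels of the surjections
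$$\pi_1\Psi_1\to\pi_1\Lambda,\qquad\pi_1\Phi_1\to\pi_1\Lambda$$
are normally generated by loops in $\mathcal M_\infty$ and in $K$, respectively.

Loops in $\mathcal M_\infty$ are null in $\Psi_1$ by $(*)$. The fundamental groups of $K$ are abelian, so every loop in $K$ comes from $\mathcal M_\infty$ up to homotopy. Hence both kernels vanish.

The universal covers of $\Psi_1$ and $\Phi_1$ are thus pulled back from that of $\Lambda$. By Mayer–Vietoris, the map between them is a homology isomorphism. This proves the claim.

*The kernel.* An element of the kernel lifts to $\pi_{n+1}\Phi_1$, hence to $\pi_{n+1}\Psi_1$. By $(*)$ it dies in $\Psi_2$, and so it dies in $B_2$.

*Surjectivity.* Let $K^0$ and $\mathcal M^0_\infty$ be the base components. A contraction of $K^0$ in $\Phi$ gives a map $\Sigma K^0\to B$, which is onto on $\pi_{n+1}$. The map $\Sigma\mathcal M_\infty^0\to\Sigma K^0$ is a homology isomorphism of simply connected spaces, hence an equivalence. So every class in $\pi_{n+1}B$ comes from $\Sigma L$, for some finite subcomplex $L\subset\mathcal M^0_\infty$.

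Since $\Phi$ is contractible, the map $\Sigma L\to B$ can be computed from any contraction of $L$ in $\Phi$. By $(*)$ we may take one inside $\Psi_1$. The resulting map lands in $B_1$. ∎

Let $\mathbf K$ be the connective K-theory spectrum of $\mathcal A$, so that $B\simeq\Omega^\infty\Sigma\mathbf K$. A flat bundle $E$ on $M$ gives a class $[E]\in\mathbf K^0(M)$ through $\mathcal M\to\Omega B$. If $M$ is a closed stably framed $n$-manifold, pairing with its fundamental class in $\pi_n^s(M_+)$ gives
$$\langle E,M\rangle\in K_n(\mathcal A).$$
This is additive in $E$ and over the components of $M$.

A cooriented hypersurface $M\subset\mathbb R^{n+1}$ with a flat bundle is subordinate to the collapse map $S^{n+1}\to\Sigma M_+\to\Sigma\mathcal M_+$. Hence
$$\kappa(M,E)=\langle E,M\rangle.\tag{5.1}$$
For $n\geq 1$, constant bundles on hypersurfaces have class zero, because each component bounds a compact region.

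**Proof of Theorem B(1).** Proposition 5.1, Corollary 3.6 and Lemma 4.1 give everything except connectedness. By (5.1), none of the following changes alters the class:

1. Add constant bundles to make the fibres on all components isomorphic.
2. Translate the components into disjoint balls.
3. Replace each inward-cooriented component by its mirror image, cooriented outward. This changes its sign twice.

Now join the components by tubes. This is a cobordism over which the flat bundle extends. ∎

### Abelian categories

**Proof of Theorem B(2).** Let $Z\subset\mathbb P^{n+1}_{\mathbb F_q}$ be the union of the coordinate hyperplanes, and let $\mathcal C=\operatorname{Coh}(Z)$. Quillen's localization sequence [Q] contains
$$K_{n+1}(\mathbb P^{n+1})\to K_{n+1}(\mathbb G_m^{n+1})\to K_n(\mathcal C).$$
The first group is $K_{n+1}(\mathbb F_q)^{n+2}$, which is finite. By the fundamental theorem, the second has $K_0(\mathbb F_q)=\mathbb Z$ as a summand. So there is an element $x\in K_n(\mathcal C)$ of infinite order.

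Put $Y=B\mathcal S_\bullet\mathcal C$. Since $\|Y\|$ is an infinite loop space, its rational Hurewicz map is injective. So $x$ has nonzero image in $H_{n+1}(\|Y\|;\mathbb Q)$.

On the other hand, all automorphism groups in $\mathcal S_k\mathcal C$ are finite, because $Z$ is projective over a finite field. Each $Y_k$ therefore has rational homology only in degree $0$. It follows that $H_{n+1}(\|Y\|_n;\mathbb Q)=0$.

A foam without vertices has types at most $n$, so its class factors through $\|Y\|_n$. It cannot represent $x$. ∎

## 6. One foam suffices: proof of Theorem C

We use the following theorem of Kasprowski and Winges, which builds on work of Carlsson [C].

**Product theorem** [KW, Theorem 4.1]. For every set-indexed family of exact categories and every $n\geq 0$, the natural map $K_n(\prod_i\mathcal C_i)\to\prod_iK_n(\mathcal C_i)$ is an isomorphism.

**Proof of Theorem C(1).** The undecorated ordered foams in $\mathbb R^{n+1}$ form a set. Suppose none of them carries all classes in all exact categories. For each foam $F$, choose a category $\mathcal C_F$ and an element $x_F\in K_n(\mathcal C_F)$ that is not the class of any connection on $F$.

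By the product theorem, the family $(x_F)$ comes from an element of $K_n(\prod_F\mathcal C_F)$. By Theorem A, this element is the class of a connection on some foam $G$. Project that connection to the factor $\mathcal C_G$. We obtain a connection on $G$ with class $x_G$, a contradiction. So a foam $\Theta_n$ carrying all classes exists.

The undecorated ordered cobordisms from $\Theta_n$ to itself also form a set. Suppose none of them has the required property. The two ends of a connection always have the same class. So for each cobordism $W$, there are a category $\mathcal C_W$ and connections $E_W,E'_W$ on $\Theta_n$ that have the same class but are not the ends of a connection on $W$.

The families $(E_W)$ and $(E'_W)$ are connections on $\Theta_n$ with values in $\prod_W\mathcal C_W$. By the product theorem, they have the same class. By Theorem A, they are the ends of a connection on some cobordism $V$. Projecting to $\mathcal C_V$ gives a contradiction. ∎

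**Proof of Theorem C(2).** Products of split exact categories are split exact. Repeat the argument with these categories, using the set of connected hypersurfaces and the set of cobordisms of type at most $2$. Use Theorem B(1) in place of Theorem A.

Let $\Gamma_n$ be the fundamental group of the resulting hypersurface. Adding a constant bundle makes the fibre free without changing the class. So every class comes from a representation $\Gamma_n\to GL_r(R)$, and the class is unchanged by stabilizing $r$. ∎

### Explicit manifolds

If we allow stably framed manifolds, with the pairing of (5.1), there are explicit choices. The idea of realizing classes on finite covers of a fixed manifold is Gaifullin's [Ga].

Let $T_n$ be the Tomei manifold of real symmetric tridiagonal $(n+1)\times(n+1)$ matrices with a fixed simple spectrum. It is a closed, stably parallelizable $n$-manifold [DJ]. Fix a stable framing of it.

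**Proposition 6.1.**

(a) Let $M$ be any closed oriented hyperbolic manifold of dimension $n=2$ or $3$, with any stable framing. For every ring $R$, every element of $K_n(R)$ equals $\langle E,M\rangle$ for some flat bundle $E$.

(b) For each $n\ge1$ there is an integer $d_n>0$ such that, for every ring $R$, every element of $d_nK_n(R)$ equals $\langle E,T_n\rangle$ for some flat bundle $E$.

*Proof.* Let $p:M'\to M$ be a finite cover, with the pulled-back framing. The $E_\infty$-map $\mathcal M\to\Omega^\infty\mathbf K$ takes direct images of flat bundles to transfers [A, Ch. 4]. The stable transfer takes the fundamental class of $M$ to that of $M'$. Therefore
$$\langle p_*E,M\rangle=\langle E,M'\rangle.$$
So it suffices to realize a class on a finite cover.

(a) Let $G$ be the elementary group $E(R)$ if $n=2$, and the Steinberg group $St(R)$ if $n=3$. Then $BG^+$ is $(n-1)$-connected and $H_n(G)\cong\pi_nBG^+\cong K_n(R)$ [We, IV.1]. Represent $x\in H_n(G)$ by a map $N\to BG$ from a closed connected oriented $n$-manifold.

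Some finite cover $M'$ of $M$ has a degree-one map to $N$. For surfaces, take a cover of large genus. For $n=3$, this is the theorem of Liu and Sun [LS, Theorem 1.1].

The composite $M'\to BG$ gives a flat bundle $E$ of some rank $r$, which we may take divisible by $24$. By obstruction theory, $M'\to BG^+$ is homotopic to the degree-one collapse $M'\to S^n$ followed by $x$. Thus
$$\langle E,M'\rangle=x+r\langle R,M'\rangle=x,$$
since $24$ annihilates $\pi_2^s$ and $\pi_3^s$.

(b) Let $u\in K_n(\mathbb Z\Gamma_n)$ be the class of the tautological bundle on the hypersurface of Theorem C(2). By [Ga], every degree $n$ homology class of any space has a nonzero multiple that is the image of the fundamental class of a finite cover of $T_n$. Apply this to the Hurewicz image of $u$ in $H_n(GL(\mathbb Z\Gamma_n))$.

Stable homotopy and homology agree rationally. So we obtain a flat bundle on a cover whose class is a nonzero multiple of $u$ modulo torsion. Taking a direct sum of copies and the direct image, we realize $\pm d_nu$ on $T_n$ for some $d_n>0$.

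By Theorem C(2), every element of $K_n(R)$ is the image of $u$ under tensoring with a representation of $\Gamma_n$. Apply the same functor to this bundle on $T_n$. ∎

## 7. The variants: proof of Theorem D

### Abstract foams

An *abstract ordered $n$-foam* is a compact polyhedron with charts in the models $\mathbb R^{n+1-k}\times H_{[k]}$. At each point, the transition maps must preserve the labelling of the local facets by pairs in the ordered set $C_x$. An orientation is a choice of facet orientations agreeing locally with those induced by an orientation of the ambient model.

For $n\le2$, these are the thin-ordered foams used for exact categories in [GIKK]. Decorations are defined as before, with $\widehat F$ a point on singletons.

**Proposition 7.1.** If $Y_0=*$, the cobordism group of abstract oriented $Y$-foams of dimension $n$ is $\widetilde\Omega_{n+1}(\|Y\|)$.

*Proof.* In the model, the map
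$$\{(x,u,s):x\in V_S,\ 0\le s\le1,\ u\in s\Delta^{C_x}\}\to V_S\times[0,1],\qquad(x,u,s)\mapsto(x+u,s)\tag{7.1}$$
is a PL homeomorphism. (It is Minty's parametrization of the graph of a subdifferential.) To invert it at $(y,s)$, take the unique $h\le\max y$ with $\sum_i(y_i-h)^+=s$, and put $u=(y-h)^+$ and $x=y-u$. Moreover, $C_{x+u}$ is the set of elements of $C_x$ at which $u$ is largest.

For an abstract foam $F$, put
$$N(F)=\{(x,u):x\in F,\ u\in\Delta^{C_x},\ \max u\le2/3\}.$$
By (7.1), this is a compact oriented $(n+1)$-manifold with boundary $\{\max u=2/3\}$. The boundary is locally a PL graph, because $u_i$ increases strictly with $y_i$ while $0<u_i<1$.

A decoration maps $N(F)$ to $\|Y\|$. It sends the boundary into the contractible neighbourhood $\{\max t\ge2/3\}$ of the base point. The construction also applies to cobordisms. So it defines a homomorphism $\beta$ from foam cobordism to $\widetilde\Omega_{n+1}(\|Y\|)$.

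Conversely, assign to a map $f:M\to\|Y\|$ from a closed oriented manifold a subordinate foam. By Lemma 3.5, this is well defined on bordism classes. Maps to the base point give the empty foam. So we obtain a homomorphism $\alpha$ from reduced bordism to foam cobordism.

*We have $\beta\alpha=\mathrm{id}$.* By (7.1), the space $\{(x,u,s):x\in M,\ u\in s\Delta^{C_x}\}$ is a PL bordism over $M$ from $M$ to $|\widehat F|$. Lemma 3.3 then gives $[M,f]=[|\widehat F|,|\xi|]$. The complement of $N(F)$ in $|\widehat F|$ maps into the contractible neighbourhood. So the reduced class is $\beta(F)$.

*The map $\alpha$ is onto.* Given an abstract foam $F$, consider
$$\{(x,u,s):x\in F,\ u\in s\Delta^{C_x},\ u\text{ attains its maximum on }C_x\text{ at least twice}\}.$$
The map (7.1) identifies this space locally with the model foam times $[0,1]$. Decorate it by restricting $\xi(x)$ to $C_{x+u}$, and attach collars. It is then an oriented cobordism from $F$ to a foam embedded in the interior of $N(F)$, hence in the double of $N(F)$. By Lemma 3.4, the class of that foam is in the image of $\alpha$. ∎

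The proof of Lemma 4.1 applies with $\beta$ in place of $\kappa$. Taking $Y=B\mathcal S_\bullet\mathcal C$ proves Theorem D(1).

By the Milnor–Moore theorem, $\mathrm{Cob}_n(\mathcal C)\otimes\mathbb Q$ is therefore the degree $n+1$ part of
$$\Omega_*^{SO}\otimes\operatorname{Sym}^{\ge1}\bigl(K_*(\mathcal C)_{\mathbb Q}[1]\bigr).$$
Here $K_j$ is placed in degree $j+1$, and Sym is the graded symmetric algebra.

As a check, weighted foams correspond to the nerve of the discrete semigroup $\mathbb R_{>0}$, whose realization is $K(\mathbb R,1)$. For $n=1$, Proposition 7.1 gives $\Lambda^2_{\mathbb Q}\mathbb R$, the group found in [IK].

### Unoriented foams

In an unoriented embedded foam, the sets $C_x$ are ordered up to reversal. At a seam, this amounts to choosing the thick facet.

Let $\mathcal G$ be the label groupoid associated with $\mathcal S_\bullet^\oplus$. The group $C_2$ acts on it by reversing the order and keeping the modules. Put $\mathcal G'(S)=\mathcal G(S)/\!/C_2$, the action groupoid, for $|S|\ge2$, and let $\mathcal G'$ be trivial on singletons.

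A $\mathcal G'$-connection is an unoriented connection together with an arbitrary pointwise choice between the two orders. Different choices give isomorphic connections. Moreover,
$$|B\mathcal G'|=B_{hC_2}/BC_2=B\wedge_{C_2}EC_{2+}=:U,\qquad\text{where }B=|B\mathcal G|.$$
Theorem 3.1 and Lemma 4.1 give $\mathrm{UCob}^1_n(R)\cong\pi_{n+1}U$.

Now suppose $K_0(R)$ is infinite cyclic on $[R]$. The edge labelled $R$ is an invariant circle $S^1\subset B$, and its inclusion is an isomorphism on $\pi_1$. Since $B$ is an H-space, it splits as the product of $S^1$ and its universal cover. Hence
$$\pi_2(B,S^1)=\pi_2B=H_2B=K_1(R),$$
with trivial $\pi_1$-action. The involution acts on this group by $-1$. Indeed, it flips the suspension coordinate of $B_1$, and $H_2B_1\to H_2B$ is onto by Proposition 5.1.

The subspace $U_0=S^1\wedge_{C_2}EC_{2+}$ is the Thom space of the tautological line bundle, so $U_0\simeq\mathbb{RP}^\infty$. The pair $(U,U_0)$ is the pushout of $(B_{hC_2},S^1_{hC_2})$ along $S^1_{hC_2}\to U_0$. On fundamental groups, this last map is the quotient of $\mathbb Z\rtimes C_2$ by the normal closure $N$ of $C_2$. Excision and the relative Hurewicz theorem give
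$$\pi_2U=\pi_2(U,U_0)=K_1(R)_N=K_1(R)/2,$$
where the subscript denotes coinvariants. This completes the proof of Theorem D. ∎

The same construction applies to real weights. There $B=K(\mathbb R,1)$, and the involution is $-1$ on $\pi_1$. So $U$ is simply connected, and
$$\pi_2U=H_2U=(\Lambda^2_{\mathbb Q}\mathbb R)_{C_2}=\Lambda^2_{\mathbb Q}\mathbb R.$$
The group of planar unoriented weighted 1-foams is therefore torsion-free. Its surjection onto $\Lambda^2_{\mathbb Q}\mathbb R$, known to have 2-torsion kernel ([IK]; see [GIKK, §5.1]), is thus an isomorphism.

## References

[A] J. F. Adams, *Infinite Loop Spaces*, Ann. of Math. Studies 90, 1978.

[BRS] S. Buoncristiano, C. Rourke, B. Sanderson, *A Geometric Approach to Homology Theory*, LMS Lecture Notes 18, 1976.

[C] G. Carlsson, On the algebraic K-theory of infinite product categories, *K-Theory* 9 (1995).

[DJ] M. Davis, T. Januszkiewicz, Convex polytopes, Coxeter orbifolds and torus actions, *Duke Math. J.* 62 (1991).

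[Ga] A. Gaifullin, The manifold of isospectral symmetric tridiagonal matrices and realization of cycles by aspherical manifolds, *Proc. Steklov Inst. Math.* 263 (2008); Universal realisators for homology classes, arXiv:1201.4823.

[GIKK] D. Gepner, M. S. Im, M. Khovanov, N. Kitchloo, Foams with flat connections and algebraic K-theory, arXiv:2405.14465.

[Gr] D. Grayson, Algebraic K-theory via binary complexes, *J. Amer. Math. Soc.* 25 (2012).

[GS] M. Grant, A. Szűcs, Homologies are infinitely complex, arXiv:1309.1445.

[H] J. F. P. Hudson, *Piecewise Linear Topology*, Benjamin, 1969.

[HV] J.-C. Hausmann, P. Vogel, The plus construction and lifting maps from high dimensional manifolds, *Proc. Sympos. Pure Math.* 32 (1978).

[IK] M. S. Im, M. Khovanov, Foam cobordism and the Sah–Arnoux–Fathi invariant, *Arnold Math. J.* 12 (2026), arXiv:2403.06030.

[KW] D. Kasprowski, C. Winges, Shortening binary complexes and commutativity of K-theory with infinite products, *Trans. Amer. Math. Soc. Ser. B* 7 (2020), arXiv:1705.09116.

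[LS] Y. Liu, H. Sun, Virtual 1-domination of 3-manifolds, *Compos. Math.* 154 (2018), arXiv:1610.03937.

[MS] D. McDuff, G. Segal, Homology fibrations and the "group-completion" theorem, *Invent. Math.* 31 (1976).

[N] A. Nenashev, Double short exact sequences produce all elements of Quillen's $K_1$, *Contemp. Math.* 199 (1996).

[P] K. Peng, Defect TQFTs, the generalized cobordism hypothesis, and algebraic K-theory, arXiv:2610.41105.

[Q] D. Quillen, Higher algebraic K-theory I, Lecture Notes in Math. 341, 1973.

[Wa] F. Waldhausen, Algebraic K-theory of spaces, Lecture Notes in Math. 1126, 1985.

[We] C. Weibel, *The K-book*, Grad. Studies in Math. 145, 2013.
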